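\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setenumerate{label=(\roman*)}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbf{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Isom}{Isom}

\theoremstyle{plain}
\newtheorem{theoremAbs}{Theorem}
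\newtheorem{corollaryAbs}[theoremAbs]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title[Prescribing the trace ring]{Prescribing the trace ring of a nonarithmetic hyperbolic manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which trace fields, ambient groups and trace rings occur for hyperbolic manifolds of dimension $n\geq4$ glued from arithmetic pieces. In particular, every ring of $S$-integers of a totally real field, with $S\neq\emptyset$, is the trace ring of a nonarithmetic lattice in $\PO(n,1)$. Each nonarithmetic possibility is shared by $v^{\Theta(v)}$ commensurability classes of volume at most $v$. In dimension $3$ we solve the realization problem for all quasi-arithmetic lattices.
\end{abstract}
\maketitle

A complete hyperbolic $n$-manifold of finite volume is the quotient of $\Hy^n$ by a torsion-free lattice $\Gamma\subset\PO(n,1)$. Vinberg \cite{Vinberg} attached three invariants to its commensurability class. For $n\geq4$ these are a number field $K(\Gamma)$, the \emph{trace field}; an algebraic group over this field, the \emph{ambient group}; and a subring $A(\Gamma)\subset K(\Gamma)$, the \emph{(adjoint) trace ring}. They determine an arithmetic lattice up to commensurability. This paper is about the values they take on nonarithmetic lattices.

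In high dimensions, the known nonarithmetic manifolds are obtained by glueing pieces of arithmetic manifolds along totally geodesic hypersurfaces. The method is due to Gromov and Piatetski-Shapiro \cite{GPS}, and a variant using a single arithmetic manifold is due to Agol \cite{Agol06} and to Belolipetsky and Thomson \cite{BT}. Emery and Mila \cite{EM} proved that every glueing of dimension $n\geq4$ is \emph{pseudo-arithmetic}. This means that its trace field $K$ is a totally real multiquadratic extension of a field $k$, and that its ambient group comes from an admissible $k$-group by extension of scalars. They also showed that a glueing is \emph{of the first type}: the $k$-group is defined by a quadratic form. Pseudo-arithmetic lattices with $K=k$ are called \emph{quasi-arithmetic}. The dependence of $K$ on the glueing is studied in \cite{MilaField}.

Less is known about the trace ring. Mila \cite{Mila18} realized the rings $\Z[1/d]$ by nonuniform lattices, and proposed extending this to the rings $\calO_{K,S}$ of $S$-integers of totally real fields. In \cite{Mila21} he found infinitely many commensurability classes with the same ambient group and trace ring, for particular forms over $\Q$ and over real quadratic fields. There the ring can be taken to be $\Z[1/p]$ in the non-compact case, while in the compact case it is selected by the pigeonhole principle.

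We show that the three invariants of a glueing can be prescribed at will, subject only to the restriction of Emery and Mila, and we find the growth type of the number of commensurability classes that realize them.

\begin{theoremAbs}\label{th:main}
Let $n\geq4$, let $f$ be an admissible quadratic form of rank $n+1$ over a totally real number field $k\subset\R$, let $K\subset\R$ be a totally real multiquadratic extension of $k$ (possibly $k$ itself), and let $S$ be a finite set of primes of $K$. Assume that $K\neq k$ or $S\neq\emptyset$.
\begin{enumerate}
\item There exist nonarithmetic hyperbolic $n$-manifolds of finite volume with trace field $K$, ambient group $\PO^+_{f,K}$ and trace ring $\calO_{K,S}$.
\item Let $C(v)$ be the number of commensurability classes containing such a manifold of volume at most $v$. There are $a,b>0$ such that, for all large $v$,
\[
v^{av}\leq C(v)\leq v^{bv}.
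\]
\end{enumerate}
\end{theoremAbs}

The manifolds we construct are glueings of arithmetic pieces, and they are compact if $k\neq\Q$. The excluded case $(K,S)=(k,\emptyset)$ forces arithmeticity. The set $S$ need not be invariant under the Galois group of $K/k$; for instance $\Z[\sqrt2,1/(3+\sqrt2)]$ is the trace ring of a nonuniform lattice in every dimension $n\geq4$. Theorem~\ref{th:main} gives the complete list of invariants of nonarithmetic pseudo-arithmetic lattices of the first type, and for even $n$ there is no other type. For the ring alone, the type plays no role.

\begin{corollaryAbs}\label{cor:rings}
Let $n\geq4$. A subring of $\R$ is the trace ring of a nonarithmetic quasi-arithmetic lattice in $\PO(n,1)$ if and only if it equals $\calO_{K,S}$, with $K$ a totally real number field and $S$ finite and nonempty. For nonarithmetic pseudo-arithmetic lattices, the additional possibilities are exactly the rings $\calO_K$ with $K$ totally real and quadratic over a subfield.
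\end{corollaryAbs}

The upper bound in Theorem~\ref{th:main} is the bound of Burger, Gelander, Lubotzky and Mozes \cite{BGLM} for the number of \emph{all} hyperbolic $n$-manifolds of volume at most $v$. Gelander and Levit \cite{GL} proved the lower bound $v^{av}$ for the number of all commensurability classes, and we borrow their idea of modelling manifolds on Schreier graphs. They distinguish classes by using pieces of non-commensurable arithmetic manifolds. Such pieces cannot occur together in a quasi-arithmetic manifold (see \cite{Thomson}), so a different argument is needed here.

In dimension $3$ we use the complex adjoint representation of $\PSL_2(\C)$. The first two invariants then amount to the invariant trace field and quaternion algebra \cite{MR}, whose realization is discussed by Neumann \cite{Neumann}.

\begin{theoremAbs}\label{th:three}
Let $k\subset\C$ be a non-real number field with exactly one complex place, let $\mathcal A$ be a quaternion algebra over $k$ ramified at all real places, and let $S$ be a finite set of primes of $k$. There is a nonarithmetic hyperbolic $3$-manifold of finite volume with invariant trace field $k$, invariant quaternion algebra $\mathcal A$ and trace ring $\calO_{k,S}$ if and only if $S$ is nonempty and contains no prime ramified in $\mathcal A$. In that case there is $a>0$ such that, for large $v$, these manifolds of volume at most $v$ lie in at least $v^{av}$ commensurability classes.
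\end{theoremAbs}

For algebras whose arithmetic manifolds contain totally geodesic surfaces, nonarithmetic examples can be obtained by Agol's method (see \cite{Quinn}). Theorem~\ref{th:three} also covers the case where there is no such surface to cut along, as happens when $k$ is cubic \cite[\S5.3]{MR}.

Section~\ref{sec:background} contains the background and the glueing operations. In Section~\ref{sec:examples} we find a single translation whose adjoint trace generates both $K$ and $\calO_{K,S}$. We factor it into translations that are rational for different quadratic forms over $k$, and turn the factorization into a manifold. In Section~\ref{sec:volume} we count commensurability classes by bounding the index of our lattices in their commensurators. Section~\ref{sec:three} treats dimension $3$, and Section~\ref{sec:general} says what is left open.

\section{Background and glueings}\label{sec:background}

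\subsection{Background}\label{sec:invariants}
Let $n\geq4$ and let $k\subset\R$ be a totally real number field. A quadratic form $f$ over $k$ is \emph{admissible} if it has signature $(n,1)$ and its conjugates under the other embeddings of $k$ are positive definite. We write $\la\cdot,\cdot\ra$ for the associated bilinear form and take for $\Hy^n$ one sheet of $\{f=-1\}\subset\R^{n+1}$. The subgroup $\OO_f'(\R)\subset\OO_f(\R)$ preserving this sheet is identified with $\Isom(\Hy^n)=\PO(n,1)$. For a subring $A\subset\R$ we put $\OO_f'(A)=\OO_f'(\R)\cap\GL_{n+1}(A)$. We denote by $\PO^+_{f,K}$ the identity component of the projective orthogonal group of $f$, as an algebraic group over $K\supset k$. A subgroup is called Zariski-dense if its Zariski closure contains the identity component.

Let $\Gamma\subset\PO(n,1)$ be a lattice. The field $K(\Gamma)$ is generated by the numbers $\tr\Ad\gamma$ for $\gamma\in\Gamma$, and $A(\Gamma)$ is generated by them as an algebra over the integers of $K(\Gamma)$. The ambient group is the $K(\Gamma)$-form of the connected algebraic group $\PO^+(n,1)$ whose rational points contain a finite-index subgroup of $\Gamma$. It exists and is unique; see \cite{Vinberg} and \cite[\S1.2]{EM}. It is \emph{admissible} if it is compact at every infinite place but the given one. The lattice is arithmetic if and only if its ambient group is admissible and its adjoint traces are algebraic integers (see \cite[\S1]{Mila21}).

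A ring between $\calO_K$ and $K$ equals $\calO_{K,S}$, where $S$ is the set of primes at which one of its elements has negative valuation. For $A(\Gamma)$ this set is finite, since $\Gamma$ is finitely generated. The adjoint representation of $\OO_f$ is the exterior square of the standard one, so the elements of $\OO_f'(A)$ have adjoint trace in $A$.

In any lattice $\Lambda\subset\Isom(\Hy^n)$, the pairs of fixed points of loxodromic elements are dense in $\partial\Hy^n\times\partial\Hy^n$. Taking high powers, we get:
\begin{itemize}
\item[$(*)$] For any two half-spaces $B$ and $B'$, some element of $\Lambda$ maps the complement of $B$ into $B'$.
\end{itemize}

\subsection{Glueing with controlled holonomy}\label{sec:glue}
Let $n\geq3$ and let $\Pi\subset\Isom(\Hy^n)$ be a subgroup. A \emph{$\Pi$-manifold} is a manifold with a maximal atlas of charts into $\Hy^n$ whose transition maps are locally given by elements of $\Pi$. If $\Gamma\subset\Pi$ is discrete and torsion-free, then $\Gamma\bs\Hy^n$ is a $\Pi$-manifold. Conversely, once a chart at a base point is chosen, the developing map identifies a complete connected $\Pi$-manifold with $\Gamma\bs\Hy^n$, where $\Gamma\subset\Pi$ is the holonomy group.

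By a \emph{hypersurface} we mean a connected, two-sided, properly embedded submanifold $\Sigma$ of codimension one which is either compact, or totally geodesic of finite volume. The volume of its $r$-neighbourhood is bounded in terms of $r$ and the intrinsic metric of $\Sigma$ only. (In the first case the neighbourhood lies in a ball of bounded radius; in the second, use the normal exponential map.) Two $\Pi$-manifolds \emph{share} $\Sigma$ if each contains a copy of $\Sigma$, and the two copies are identified by an isomorphism of $\Pi$-manifolds between neighbourhoods of them. We use two operations on complete $\Pi$-manifolds of finite volume.

\smallskip
\emph{Splicing.} Suppose that $M$ and $M'$ share $\Sigma$. Cut both along $\Sigma$, and glue the positive side of $\Sigma$ in each to the negative side in the other. The result is a $\Pi$-manifold of volume $\vol M+\vol M'$, possibly disconnected, which contains two copies of $\Sigma$.

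\smallskip
\emph{Doubling.} Cut $M$ along finitely many disjoint totally geodesic hypersurfaces, each of which is mapped by the charts into hyperplanes whose reflections lie in $\Pi$. Let $Y$ be a component of the result. Then the double of $Y$ is a $\Pi$-manifold: use the same charts on the two halves, and extend a chart across $\partial Y$ by the corresponding reflection. Each component of $\partial Y$ becomes a hypersurface which the double shares with $M$.

\smallskip
Both operations preserve completeness (compare \cite[\S2.10]{GPS}). This is clear for compact hypersurfaces. In the totally geodesic case, consider an end of a piece which meets the boundary. Its cross-sections are compact flat manifolds with totally geodesic boundary, so they have either one boundary component or two isometric ones. Fix a small $\varepsilon>0$, and choose in each such end the cross-section whose boundary components have $(n-2)$-volume $\varepsilon$. These cross-sections match under the glueing, so the glued manifold is the union of a compact set and finitely many complete cusps.

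\subsection{Congruence subgroups}
Let $f$, $k$ and $K$ be as in Theorem~\ref{th:main}. An \emph{admissible $k$-structure} is the $k$-span $W$ of a basis of $K^{n+1}$, such that $f|_W$ takes values in $k$ and is admissible. A hyperplane is \emph{$W$-rational} if it is $w^\perp$ for some $w\in W$. For an integer $N\geq3$ put
\[
\Theta_N=\{g\in\OO_f'(\calO_K)\mid g\equiv1 \bmod N\},\qquad
\Lambda_W=\{g\in\Theta_N\mid gW=W\}.
\]
The group $\Theta_N$ is torsion-free. If $W=Pk^{n+1}$ with $P\in\GL_{n+1}(K)$, then $P^{-1}\Theta_NP$ is commensurable with $\OO_{f\circ P}(\calO_K)$. Intersecting with $\GL_{n+1}(k)$ shows that $P^{-1}\Lambda_WP$ is commensurable with $\OO_{f\circ P}(\calO_k)$. Thus $\Lambda_W$ is an arithmetic lattice, and it is uniform if $k\neq\Q$. The next lemma is a version of \cite[Lemma 10]{MV} and \cite[Lemma 3.1]{BT}.

\begin{lemma}\label{lem:congruence}
Let $R_i=w_i^\perp$, with $w_i\in W$, be finitely many pairwise ultraparallel hyperplanes, and let $D\subset\Hy^n$ be compact. For all large $N$ and all $\lambda\in\Lambda_W$:
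\begin{enumerate}
\item if $\lambda R_i$ meets $R_j$, then $i=j$ and $\lambda w_i=w_i$;
\item if $\lambda R_i$ meets $D$, then $\lambda w_i=w_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $w,w'\in W$ and put $x=\la\lambda w,w'\ra-\la w,w'\ra\in k$. After multiplying $w$ by an integer independent of $N$, we have $x\in k\cap N\calO_K=N\calO_k$. By the Cauchy--Schwarz inequality, the images of $x$ under the non-identity embeddings of $k$ are bounded independently of $\lambda$ and $N$. Taking the norm, we see that $x=0$ or $|x|\geq cN$, for a constant $c>0$. Hence, for large $N$, any fixed bound on $|\la\lambda w,w'\ra|$ forces $\la\lambda w,w'\ra=\la w,w'\ra$.

If $\lambda R_i$ meets $R_j$, then $\la\lambda w_i,w_j\ra^2\leq f(w_i)f(w_j)$, with equality only if the two vectors are proportional. Therefore $\la\lambda w_i,w_j\ra=\la w_i,w_j\ra$. For $i\neq j$ this contradicts $\la w_i,w_j\ra^2>f(w_i)f(w_j)$, and for $i=j$ it gives $\lambda w_i=w_i$. If $\lambda R_i$ meets $D$, then $\lambda w_i$ lies in a fixed bounded subset of $\R^{n+1}$, and (ii) follows by letting $w'$ run through a basis of $W$.
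\end{proof}

It follows that the $R_i$ project to disjoint hypersurfaces $H_i\bs R_i$ in $\Lambda_W\bs\Hy^n$, where
\begin{equation}\label{eq:stab}
H_i=\{g\in\Theta_N\mid gw_i=w_i,\ g(W\cap w_i^\perp)=W\cap w_i^\perp\}
\end{equation}
is an arithmetic lattice in the isometry group of $R_i$. Note that $H_i$ depends on $W$ only through the $k$-space $W\cap w_i^\perp$.

\section{Trace rings and examples over number fields}\label{sec:examples}
In this section $n,f,k,K,S$ are as in Theorem~\ref{th:main}. We may change the basis of $k^{n+1}$ and multiply $f$ by a totally positive scalar, since this does not affect the ambient group.

\subsection{A translation with prescribed trace ring}

\begin{lemma}\label{lem:form}
We may assume that $f=-\delta x_0^2+x_1^2+c_2x_2^2+\dots+c_nx_n^2$, where $\delta\in\calO_k$ is positive and is not a square in $K$, and every prime in $S$ splits in $L=K(\sqrt\delta)$.
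\end{lemma}
\begin{proof}
Let $\frakp$ be a prime of $k$ below $S$. As $f$ has rank at least $5$, it is isotropic over $k_\frakp$, so $k_\frakp^{n+1}$ contains a hyperbolic plane. Choose a further prime $\mathfrak q$ of $k$ which splits completely in $K$. Every nondegenerate form of rank at least $4$ over $k_{\mathfrak q}$ represents all nonzero elements, so $k_{\mathfrak q}^{n+1}$ contains an anisotropic plane. By weak approximation there is a plane in $k^{n+1}$ which is hyperbolic over $\R$ and over each $k_\frakp$, and anisotropic over $k_{\mathfrak q}$.

Take an orthogonal basis $e_0,e_1$ of this plane with $f(e_0)<0<f(e_1)$, and extend it to an orthogonal basis $e_0,\dots,e_n$. Divide $f$ by the totally positive number $f(e_1)$, and rescale $e_0$ so that $\delta=-f(e_0)$ is integral. Then $\delta$ is a square in each $k_\frakp$. It is not a square in $k_{\mathfrak q}$, into which $K$ embeds.
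\end{proof}

By admissibility, the non-identity embeddings of $k$ send $\delta$ to negative numbers. Let $m=[K:k]$, and let $a_1=1,a_2,\dots,a_m$ represent the elements of $(k^\times\cap K^{\times2})/k^{\times2}$. They are totally positive, and their square roots generate $K$ over $k$. Put
\[
L_j=k(\sqrt{a_j\delta})\subset L\subset\R .
\]
We denote the non-trivial automorphism of $L/K$ by $\iota$ or by a bar. It induces the non-trivial automorphism of each $L_j/k$.

\begin{lemma}\label{lem:factor}
There are $z_j\in L_j$, with $z_j\bar z_j=1$ and $z_j>1$, such that the numbers $z=z_1\cdots z_m$ and $\tau=(n-1)(z^2+z^{-2})$ satisfy
\[
z\in\calO_{K,S}[\sqrt\delta],\qquad \Q(\tau)=K,\qquad \calO_K[\tau]=\calO_{K,S}.
\]
\end{lemma}
\begin{proof}
The Galois group of $L/k$ is an elementary abelian $2$-group. An element $\sigma\neq1,\iota$ of it is non-trivial on $K$, so it fixes half of the $\sqrt{a_j}$ and changes the sign of the others. Consequently
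\begin{equation}\label{eq:half}
\text{each $\sigma\neq1,\iota$ is trivial on exactly $m/2$ of the fields $L_j$.}
\end{equation}

Above each prime of $S$ choose one of the two primes of $L$, and let $\pi$ generate a positive power of the product of the chosen primes. The number $y=\pi/\bar\pi$ satisfies $y\bar y=1$, and it has nonzero valuation exactly at the primes above $S$. Put $y_j=N_{L/L_j}(y)$, so that $y_j\bar y_j=1$. Since $\iota$ is trivial on no $L_j$, \eqref{eq:half} gives
\[
y_1\cdots y_m=y^m\prod_{\sigma\neq1,\iota}\sigma(y)^{m/2}=y^m ,
\]
because the factors indexed by $\sigma$ and $\sigma\iota$ cancel.

The field $L_j$ has two real places and $[k:\Q]-1$ complex ones, so its unit rank exceeds that of $k$. It therefore has a unit $u_j>1$ with $u_j\bar u_j=1$. Choose $p\geq1$ such that $y_j^2u_j^p>1$ for all $j$, and put $z_j=(y_j^2u_j^p)^q$, with $q\geq1$ to be chosen. Then $z=\zeta^q$, where $\zeta=y^{2m}(u_1\cdots u_m)^p$ has nonzero valuation exactly at the primes above $S$.

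Let $\calO$ be the integral closure of $\calO_{K,S}$ in $L$, and let $e\geq1$ be an integer with $e\calO\subset\calO_{K,S}[\sqrt\delta]$. As $\zeta$ is a unit of $\calO$ and $\calO/e\calO$ is finite, there are arbitrarily large $q$ with $z\in1+e\calO\subset\calO_{K,S}[\sqrt\delta]$. The number $\tau$ lies in $\calO_{K,S}$, and its valuation at each prime of $S$ tends to $-\infty$ with $q$. So $\calO_K[\tau]=\calO_{K,S}$ for large $q$.

Finally, let $\sigma\colon L\to\C$ be an embedding which is not the identity on $K$. If it is not the identity on $k$, then $\sigma(a_j\delta)<0$, and $z_j\bar z_j=1$ gives $|\sigma(z_j)|=1$ for all $j$. Otherwise $\sigma(z_j)=z_j^{\pm1}$, and both signs occur by \eqref{eq:half}. In both cases $z^{-1}<|\sigma(z)|<z$, whence $|\sigma(\tau)|<\tau$. This shows that $\Q(\tau)=K$.
\end{proof}

Let $\ell\subset\Hy^n$ be the geodesic cut out by the span of $e_0$ and $e_1$. For a positive number $\xi=x+y\sqrt\delta$ with $x,y\in K$ and $x^2-\delta y^2=1$, define $t(\xi)\in\OO_f'(K)$ by
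\[
e_0\mapsto xe_0+\delta ye_1,\qquad e_1\mapsto ye_0+xe_1,\qquad e_i\mapsto e_i\quad(i\geq2).
\]
It is the translation along $\ell$ by the signed distance $\log\xi$, and its eigenvalues are $\xi,\xi^{-1},1,\dots,1$. Put
\[
\Pi=\OO_f'(\calO_{K,S}),\qquad \gamma=t(z^2).
\]
By Lemma~\ref{lem:factor} we have $t(z)\in\Pi$, and computing in the exterior square gives
\[
\tr\Ad\gamma=\tau+1+\binom{n-1}{2}.
\]

\begin{lemma}\label{lem:invariants}
Every lattice $\Gamma$ with $\gamma\in\Gamma\subset\Pi$ is nonarithmetic, with trace field $K$, ambient group $\PO^+_{f,K}$ and trace ring $\calO_{K,S}$.
\end{lemma}
\begin{proof}
We have $\tau\in A(\Gamma)\subset\calO_{K,S}$, so Lemma~\ref{lem:factor} gives the field and the ring. Since $\Gamma\subset\OO_f'(K)$, uniqueness gives the ambient group. If $S\neq\emptyset$, then $\tr\Ad\gamma$ is not an algebraic integer. If $K\neq k$, then $f$ is indefinite at $m\geq2$ real places of $K$, so the ambient group is not admissible.
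\end{proof}

\subsection{The manifolds}
Theorem~\ref{th:main}(i) follows from Lemma~\ref{lem:invariants} applied to the manifold $X$ below. The rest of the proposition will serve for counting. When $K=k$, the construction of $X$ is that of \cite{BT,Mila18} with one more cut.

\begin{proposition}\label{prop:construction}
There are complete connected $\Pi$-manifolds $X$ and $M$ of finite volume, compact if $k\neq\Q$, which share a hypersurface $\Sigma'$ and have the following properties.
\begin{enumerate}
\item $M=\Lambda\bs\Hy^n$ with $\Lambda\subset\OO_f'(\calO_k)$.
\item $M$ contains a hypersurface $\Sigma''$ disjoint from $\Sigma'$ such that $M\setminus(\Sigma'\cup\Sigma'')$ is connected.
\item $X\setminus\Sigma'$ is connected, and its holonomy group has a finitely generated Zariski-dense subgroup $\Delta$ containing $\gamma$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $U$ be the $k$-span of $e_0,e_2,\dots,e_n$, and let $V_j=U\oplus k\sqrt{a_j}\,e_1$. This is an admissible $k$-structure because $a_j$ is totally positive. Writing $z_j=x+y\sqrt\delta$, we have $x\in k$ and $y\in k\sqrt{a_j}$, so $t(z_j)$ preserves $V_j$. Put $g_0=1$ and $R_0=e_1^\perp$, and for $1\leq j\leq m$ put
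\[
g_j=t(z_1\cdots z_j),\qquad R_j=g_jR_0,\qquad W_j=g_{j-1}V_j=g_jV_j .
\]
The hyperplanes $R_0,\dots,R_m$ are orthogonal to $\ell$, and they meet it in this order since all $z_j>1$. Both $R_{j-1}$ and $R_j$ are $W_j$-rational. Moreover $W_1=k^{n+1}$ and
\begin{equation}\label{eq:match}
W_j\cap(g_je_1)^\perp=g_jU=W_{j+1}\cap(g_je_1)^\perp\qquad(1\leq j<m).
\end{equation}
The reflection $\rho_0$ in $R_0$ lies in $\OO_f'(\calO_k)$. The reflection $\rho_m=g_m\rho_0g_m^{-1}$ in $R_m$ lies in $\Pi$, because $g_m=t(z)$ does, and $\rho_m\rho_0=g_m^2=\gamma$.

By $(*)$ there are translates $R',R''$ of $R_0$ under $\OO_f'(\calO_k)$ which bound two small half-spaces in the slab between $R_0$ and $R_1$. We take the closures of these half-spaces in $\Hy^n\cup\partial\Hy^n$ disjoint from each other and from the closure of $R_0\cup R_1\cup\ell$. Let $D$ be a closed ball centred at $o=\ell\cap R_0$ whose interior meets $R'$, $R''$ and $R_m$. Let $D_1$ be the convex part of $D$ lying in this slab and outside the two half-spaces.

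Choose one $N$ for which Lemma~\ref{lem:congruence} holds, with this $D$, for $W_1$ and $R_0,R_1,R',R''$, and also for each $W_j$ and $R_{j-1},R_j$. In $M_j=\Lambda_{W_j}\bs\Hy^n$ we get disjoint hypersurfaces $\Sigma_{j-1}$ and $\Sigma_j$, together with $\Sigma'$ and $\Sigma''$ if $j=1$. By Lemma~\ref{lem:congruence}(ii), the image in $M_j$ of the open segment of $\ell$ between $R_{j-1}$ and $R_j$ avoids these hypersurfaces, and so does the image in $M_1$ of the interior of $D_1$.

Cut $M_1$ along $\Sigma_0\cup\Sigma'\cup\Sigma''$, and let $M$ be the double of the component containing the image of $D_1$. We keep the names $\Sigma_0,\Sigma',\Sigma''$ for the three boundary components adjacent to this image. The reflections in $R_0,R',R''$ lie in $\OO_f'(\calO_k)$, and so does $\Lambda_{W_1}$. Thus $M$ is an $\OO_f'(\calO_k)$-manifold, which gives (i). After removing $\Sigma'\cup\Sigma''$, the two halves of $M$ are still joined along $\Sigma_0$, which gives (ii).

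All $M_j$ are $\Pi$-manifolds, since $\Theta_N\subset\Pi$. By \eqref{eq:stab} and \eqref{eq:match}, the hyperplane $R_j$ has the same stabilizer in $\Lambda_{W_j}$ and in $\Lambda_{W_{j+1}}$. So $M_j$ and $M_{j+1}$ share $\Sigma_j$, the identification being induced by the identity of $\Hy^n$. Splice $M_1,\dots,M_m$ along $\Sigma_1,\dots,\Sigma_{m-1}$, and cut the result along $\Sigma_0\cup\Sigma'\cup\Sigma_m$. The images of the $m$ consecutive segments of $\ell$ fit together into a geodesic arc joining $\Sigma_0$ orthogonally to $\Sigma_m$. Let $Y$ be the component containing this arc. It contains the image of $D_1$, and we again write $\Sigma_0$ and $\Sigma'$ for the boundary components adjacent to this image.

Let $X$ be the double of $Y$. It is a $\Pi$-manifold, since the reflections in $R_0,R',R_m$ lie in $\Pi$. It shares $\Sigma'$ with $M_1$ and hence with $M$, and $X\setminus\Sigma'$ is connected as before. Base $X$ at the image of $o$, with the chart given by the construction. The arc and its mirror image form a loop in $X\setminus\Sigma'$ with holonomy $\rho_m\rho_0=\gamma$. The loops in $\Sigma_0$ give the stabilizer $H_0$ of $R_0$ in $\Lambda_{W_1}$, which is a lattice in the isometry group of $R_0$. Put $\Delta=\la H_0,\gamma\ra$. By Borel's density theorem, the Lie algebra of its Zariski closure contains those of the stabilizers of $R_0$ and $\gamma R_0$. These are distinct maximal subalgebras of $\mathfrak{so}(n,1)$, so $\Delta$ is Zariski-dense.
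\end{proof}

\section{Non-commensurability and volume}\label{sec:volume}
We treat two settings at once. In the first, $n\geq4$, $G=\OO_f'(\R)$, the fields $k\subset K$ are as above, and $\frakg_k=\mathfrak{so}_f(k)$. In the second, $n=3$, $G=\PSL_2(\C)$ is regarded as a complex algebraic group, $K=k$ and $\mathcal A$ are as in Theorem~\ref{th:three}, and $\frakg_k$ consists of the elements of trace zero in $\mathcal A\subset\Mat_2(\C)$. In both, $\frakg_k$ is a $k$-form of the absolutely simple Lie algebra $\frakg$ of $G$. Let $G_K\subset G$ be the subgroup preserving $\frakg_K=\frakg_k\otimes_kK$.

\begin{proposition}\label{prop:count}
Let $\Pi\subset G_K$ be a subgroup, and let $X$ and $M=\Lambda\bs\Hy^n$ be complete connected $\Pi$-manifolds of finite volume sharing a hypersurface $\Sigma'$. Assume that:
\begin{enumerate}
\item $\Ad\Lambda$ preserves an $\calO_k$-lattice in $\frakg_k$;
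\item $M$ contains a hypersurface $\Sigma''$ disjoint from $\Sigma'$ such that $M\setminus(\Sigma'\cup\Sigma'')$ is connected;
\item $X\setminus\Sigma'$ is connected, and its holonomy group has a finitely generated Zariski-dense subgroup $\Delta$ which lies in no arithmetic lattice and has an adjoint trace outside $\calO_k$.
\end{enumerate}
Then there is $a>0$ such that, for large $v$, there are at least $v^{av}$ pairwise non-commensurable manifolds $\Gamma\bs\Hy^n$ of volume at most $v$ with $\Delta\subset\Gamma\subset\Pi$. They are compact if $X$ and $M$ are.
\end{proposition}

Throughout the proof we fix a finite generating set $T$ of $\Delta$ and a point $o\in\Hy^n$. The constants $C_1,C_2,\dots$ depend only on these and on the data of the proposition.

\subsection{A family of manifolds}
Recording the crossings of a loop with $\Sigma'$ and $\Sigma''$ defines a homomorphism from $\Lambda$ to the free group $F_2$, which is onto by (ii). A subgroup $E\subset F_2$ of finite index $q$ therefore defines a cover $M_E\to M$ of degree $q$. The vertices of the Schreier graph of $E$ correspond to the lifts of $M\setminus(\Sigma'\cup\Sigma'')$, and its edges to the lifts of $\Sigma'$ and $\Sigma''$. All these lifts have degree one.

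Denote again by $\Sigma'$ the lift of $\Sigma'$ corresponding to the edge that leaves the base vertex. It does not separate $M_E$, since every edge of a finite Schreier graph lies on a cycle. Splicing $X$ and $M_E$ along $\Sigma'$ gives a connected $\Pi$-manifold $X_E$. Using the base point and chart of $X\setminus\Sigma'$, we get
\begin{equation}\label{eq:family}
X_E=\Gamma_E\bs\Hy^n,\qquad \Delta\subset\Gamma_E\subset\Pi,\qquad \vol X_E=\vol X+q\vol M .
\end{equation}
By van Kampen's theorem, $\Gamma_E$ is generated by at most $C_1q$ elements.

\begin{lemma}\label{lem:injective}
The subgroup $\Gamma_E\subset G$ determines $E$.
\end{lemma}
\begin{proof}
We use the fact that two local isometries on a connected manifold are equal if they agree on an open set. If $\Gamma_E=\Gamma_{E'}$, there is an isometry $\phi\colon X_E\to X_{E'}$ which is the identity near the base point, hence on $X\setminus\Sigma'$. It therefore maps $M_E\setminus\Sigma'$ onto $M_{E'}\setminus\Sigma'$. This restriction commutes with the projections to $M$ near the two copies of $\Sigma'$, hence everywhere. So the based labelled Schreier graphs become isomorphic after the distinguished edge is deleted from each. That edge can be restored in only one way, and so $E=E'$.
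\end{proof}

\subsection{The index in the commensurator}
Let $\Gamma_E^*$ be the commensurator of $\Gamma_E$ in $G$. Since $\Gamma_E$ is nonarithmetic, it has finite index in $\Gamma_E^*$ by Margulis' theorem \cite[Ch.~IX]{Margulis}. We will show that this index is bounded independently of $E$.

First we recall why $\Gamma_E^*\subset G_K$. By Zariski density and Burnside's theorem, the adjoint image of any finite-index subgroup of $\Gamma_E$ spans $\End(\frakg_K)$ over $K$. So for $h\in\Gamma_E^*$ the map $\Ad h$ normalizes $\End(\frakg_K)$, and by the Skolem--Noether theorem it is a scalar multiple of an element of $\GL(\frakg_K)$. The scalar lies in $K$ because $\Ad h$ preserves the bracket.

Put
\[
\mathcal F_E=\{\Gamma_Eh\in\Gamma_E\bs G\mid h\Delta h^{-1}\subset\Gamma_E^*\}.
\]
This set contains $\Gamma_E\bs\Gamma_E^*$.

\begin{lemma}\label{lem:separated}
For any subset $Y\subset X_E$, the number of $\Gamma_Eh\in\mathcal F_E$ with $\Gamma_Eho\in Y$ is at most $C_2$ times the volume of the $1$-neighbourhood of $Y$.
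\end{lemma}
\begin{proof}
We first show that some neighbourhood $\mathcal U$ of $1$ in $G$ has trivial intersection with every discrete subgroup containing $\Delta$. Otherwise there are elements $g_i=\exp(t_i\xi_i)$, with $t_i\to0^+$ and $\xi_i\to\xi\neq0$, such that $\la\Delta,g_i\ra$ is discrete. Let $c$ be the real dimension of $G$ and let $s_0,\dots,s_c\in\Delta$. By the Zassenhaus lemma \cite[Th.~8.16]{Raghunathan}, for large $i$ the elements $s_jg_is_j^{-1}$ lie in a connected nilpotent subgroup. Its class is at most $c$, so their iterated commutator is trivial. Taking the logarithm, dividing by $t_i^{c+1}$ and passing to the limit, we find that the iterated bracket of $\Ad(s_0)\xi,\dots,\Ad(s_c)\xi$ vanishes. But $\Ad(\Delta)\xi$ spans $\frakg$, which is not nilpotent. This is a contradiction.

Choose a compact symmetric neighbourhood $\mathcal V$ of $1$ whose elements move $o$ by less than $1$, and such that $usu^{-1}s^{-1}\in\mathcal U$ for all $u\in\mathcal V^2$ and $s\in T$. Suppose that $\Gamma_Eh$ and $\Gamma_Ehu$ both lie in $\mathcal F_E$, with $u\in\mathcal V^2$. The discrete group $h^{-1}\Gamma_E^*h$ contains $\Delta$ and $u\Delta u^{-1}$, so it contains these commutators, and they must be trivial. Hence $u$ centralizes $\Delta$, and $u=1$ by Zariski density. It follows that the map $\mathcal F_E\times\mathcal V\to\Gamma_E\bs G$, $(\Gamma_Eh,u)\mapsto\Gamma_Ehu$, is injective. Comparing Haar measures gives the lemma.
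\end{proof}

\begin{lemma}\label{lem:measure}
The group $G_K$ acts by homeomorphisms on a compact metric space $Z$ on which $\Lambda$ preserves a probability measure $\nu$, while $\Delta$ preserves none.
\end{lemma}
\begin{proof}
We take $Z=\mathbb P(V)$, for a representation $V$ of $G_K$ over a local field. By Furstenberg's lemma \cite[Cor.~3.2.2]{Zimmer}, a subgroup of $\PGL(V)$ that preserves a probability measure on $\mathbb P(V)$ is either relatively compact or has a reducible subgroup of finite index. Our representations will have determinants of absolute value $1$. For the claim about $\Delta$, it is then enough to check that its image in $\GL(V)$ is unbounded and that its finite-index subgroups are irreducible. Let $\tau\notin\calO_k$ be an adjoint trace of $\Delta$.

Suppose that $\tau$ has negative valuation at a prime $\frakp$ of $K$, and take $V=\frakg_K\otimes_KK_\frakp$. Then $\Delta$ is unbounded, and its finite-index subgroups are irreducible by Zariski density. By (i) the image of $\Lambda$ is relatively compact, so it preserves a probability measure.

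Otherwise $\tau\in K\setminus k$, so we are in the first setting, and some automorphism $\sigma$ of $K/k$ moves $\tau$. For $h\in G_K$, let $\Ad^\sigma h$ be the automorphism of $\frakg$ obtained by applying $\sigma$ to the matrix of $\Ad h$ in a basis of $\frakg_k$. Let $h$ act on $V=\End_\R(\frakg)$ by
\[
A\longmapsto(\Ad h)\,A\,(\Ad^\sigma h)^{-1}.
\]
Then $\Lambda$ fixes the identity endomorphism, and we take for $\nu$ the corresponding Dirac mass. Let $\mathfrak h\subset\frakg\oplus\frakg$ be the Lie algebra of the Zariski closure of $(\Ad,\Ad^\sigma)(\Delta)$. It surjects onto both simple factors, so it is either $\frakg\oplus\frakg$ or the graph of an automorphism. In the latter case this automorphism would intertwine $\Ad$ and $\Ad^\sigma$ on $\Delta$, since the graph is invariant, and this contradicts $\sigma(\tau)\neq\tau$. So $\mathfrak h=\frakg\oplus\frakg$, and finite-index subgroups of $\Delta$ are irreducible on $V=\frakg\otimes\frakg^*$. Finally $\Delta$ is unbounded, because its Zariski closure is non-compact, whereas compact real linear groups are Zariski-closed.
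\end{proof}

\begin{lemma}\label{lem:index}
There is an integer $C_3$ such that $[\Gamma_E^*:\Gamma_E]\leq C_3$ for all $E$.
\end{lemma}
\begin{proof}
Put $d=[\Gamma_E^*:\Gamma_E]$, and let $\Omega\subset\Hy^n$ be the preimage of the open subset $M_E\setminus\Sigma'$ of $X_E$. The composite $\Omega\to M_E\to M=\Lambda\bs\Hy^n$ respects the $\Pi$-structures. Near a point $x\in\Omega$ it is therefore of the form $y\mapsto\Lambda c^{-1}y$ with $c\in\Pi$, and the coset $c\Lambda$ is determined by $x$. Put $\nu_x=c\nu$ for $x\in\Omega$, and $\nu_x=0$ for $x\notin\Omega$. The map $x\mapsto\nu_x$ is locally constant on $\Omega$, and $\nu_{gx}=g\nu_x$ for $g\in\Gamma_E$. Since $\Gamma_E^*\subset G_K$ acts on $Z$, we can define the measure
\[
\mu_E=\frac1d\sum_{h\in\Gamma_E\bs\Gamma_E^*}h^{-1}\nu_{ho}.
\]
For $s\in T$, replacing $h$ by $hs$ permutes the cosets, so
\[
s\mu_E=\frac1d\sum_{h\in\Gamma_E\bs\Gamma_E^*}h^{-1}\nu_{hso}.
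\]

Let $r$ be the largest distance from $o$ to $so$ for $s\in T$. If the closed ball of radius $r$ about $ho$ lies in $\Omega$, then $\nu_{ho}$ is a probability measure and $\nu_{hso}=\nu_{ho}$ for all $s\in T$. For any other $h$, the point $\Gamma_Eho$ is within distance $r$ of the subset $X\setminus\Sigma'$ of $X_E$. The $(r+1)$-neighbourhood of that subset is its union with the $(r+1)$-neighbourhoods of two copies of $\Sigma'$, so its volume is bounded independently of $E$. By Lemma~\ref{lem:separated} there are at most $C_4$ such cosets. Hence
\[
1-C_4/d\leq\mu_E(Z)\leq1,\qquad \|s\mu_E-\mu_E\|\leq2C_4/d\quad(s\in T),
\]
where the norm is the total variation. If $d$ tended to infinity along a sequence of subgroups $E$, any weak limit point of the $\mu_E$ would be a $\Delta$-invariant probability measure on $Z$. This contradicts Lemma~\ref{lem:measure}.
\end{proof}

\subsection{Counting}
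\begin{proof}[Proof of Proposition~\ref{prop:count}]
The group $F_2$ has at least $q!$ subgroups of index $q$: let the first generator act on $\{1,\dots,q\}$ as a fixed $q$-cycle and the second as any permutation, and take the stabilizer of $1$.

Fix a subgroup $E$ of index $q$. By Lemma~\ref{lem:separated} and \eqref{eq:family}, the set $\mathcal F_E$ has at most $C_5q$ elements; choose a representative in $G$ for each. Suppose that a $G$-conjugate of $\Gamma_{E'}$ is commensurable with $\Gamma_E$. Then $h\Gamma_{E'}^*h^{-1}=\Gamma_E^*$ for some $h\in G$. As $\Delta\subset\Gamma_{E'}$, we have $\Gamma_Eh\in\mathcal F_E$, and we may take $h$ to be one of the chosen representatives. By Lemma~\ref{lem:index}, the group $h\Gamma_{E'}h^{-1}$ has index at most $C_3$ in $\Gamma_E^*$. By Lemma~\ref{lem:injective}, this subgroup and $h$ determine $E'$.

The group $\Gamma_E^*$ is generated by $C_1q+C_3$ elements, so it has at most $C_3(C_3!)^{C_1q+C_3}$ subgroups of index at most $C_3$. The number of possible $E'$ is thus at most exponential in $q$. For $n=3$, allowing conjugation by orientation-reversing isometries at most doubles the bound. So the manifolds $X_E$ of volume $\vol X+q\vol M$ lie in at least $q!/C_6^{\,q}$ commensurability classes, and the proposition follows from Stirling's formula.
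\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The manifolds of Proposition~\ref{prop:construction} satisfy the hypotheses of Proposition~\ref{prop:count}. Indeed, $\OO_f'(\calO_k)$ preserves the lattice of integral matrices in $\frakg_k$. We have $\tr\Ad\gamma\notin\calO_k$ by Lemma~\ref{lem:factor}, since $(K,S)\neq(k,\emptyset)$.

It remains to see that $\Delta$ lies in no arithmetic lattice. This is clear if $S\neq\emptyset$. If $K\neq k$, let $\sigma$ be a non-trivial automorphism of $K/k$. The trace field of an arithmetic lattice containing $\Delta$ would contain $\Q(\tau)=K$. By admissibility, for each $g\in\Delta$ all eigenvalues of $\Ad^\sigma g$ would then have modulus $1$. This fails for a loxodromic element of $H_0\subset\Delta\cap\OO_f'(k)$.

Proposition~\ref{prop:count} and Lemma~\ref{lem:invariants} now give (i) and the lower bound in (ii). The upper bound holds because, for $n\geq4$ and large $v$, there are at most $v^{bv}$ hyperbolic $n$-manifolds of volume at most $v$ \cite{BGLM}.
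\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rings}]
A lattice which is pseudo-arithmetic over $K/k$ has trace ring $\calO_{K,S}$ for a finite set $S$, and it is arithmetic if $K=k$ and $S=\emptyset$ (Section~\ref{sec:invariants}). If $K\neq k$, then $K$ is quadratic over a subfield. So the conditions are necessary. Conversely, every totally real field carries admissible forms of rank $n+1$. Apply Theorem~\ref{th:main} with $k=K$ if $S\neq\emptyset$, and with $[K:k]=2$ otherwise.
\end{proof}

\section{Examples in dimension three}\label{sec:three}
Here we cut along quasi-Fuchsian surfaces, and we need two results. First, every arithmetic lattice in $\PSL_2(\C)$ contains a quasi-Fuchsian closed orientable surface group. This is the theorem of Kahn and Markovic \cite{KM} in the uniform case; for Bianchi groups see \cite[\S9.6]{MR}. Second, by the work of Agol and Wise \cite[\S9]{Agol13}, \cite{Wise}, every finitely generated subgroup of a lattice $\Lambda\subset\PSL_2(\C)$ is separable. For torsion-free $\Lambda$, Scott's criterion \cite[Lemma 1.4]{Scott} then says the following: a compact subset of a cover of $\Lambda\bs\Hy^3$ with finitely generated fundamental group embeds in an intermediate finite cover.

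\begin{lemma}\label{lem:handles}
Let $\Lambda\subset\PSL_2(\C)$ be a torsion-free lattice containing a quasi-Fuchsian closed orientable surface group $H$. Let $\Sigma$ be a fibre of $H\bs\Hy^3\cong\Sigma\times\R$, with a base point and a lift of it to $\Hy^3$. Choose a side of $\Sigma$ and a coset $\Lambda'\lambda$ of a finite-index subgroup of $\Lambda$. Then $\Lambda\bs\Hy^3$ has a connected finite cover $M$ sharing $\Sigma$ with $H\bs\Hy^3$, as $\Lambda$-manifolds, such that:
\begin{enumerate}
\item $M$ contains a compact hypersurface $\Sigma''$ disjoint from $\Sigma$, and $M\setminus(\Sigma\cup\Sigma'')$ is connected;
\item some based loop, which leaves and returns on the chosen side and is otherwise disjoint from $\Sigma$, has holonomy in $\Lambda'\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take two copies of $H\bs\Hy^3$, with fibres $\Sigma$ and $\Sigma''$. The complement of the fibres has four components. Small half-spaces around points of the domain of discontinuity of $H$ embed in the quotient. So each of the four components contains as many embedded half-spaces as we wish, at positive distance from each other and from the fibres.

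Given two of these half-spaces, with lifts $B,B'\subset\Hy^3$, we attach a handle as in the Klein combination theorem. By $(*)$ there is $g\in\Lambda$ such that the closure $B''$ of $g(\Hy^3\setminus B)$ lies in $B'$. Remove the interiors of the images of $B$ and $B''$, and identify $\partial B$ with $\partial B''$ by $g$. Since $g$ carries the outside of $B$ to the inside of $B''$, the result is a $\Lambda$-manifold. It is complete because the identified planes have disjoint collars of uniform width. Applying $(*)$ to $\Lambda'$ and the half-spaces $\lambda B$ and $B'$, we can even take $g\in\Lambda'\lambda$.

Attach three handles joining the four components in a chain. Attach a fourth one with both feet on the chosen side of $\Sigma$ and with $g\in\Lambda'\lambda$. The preimage of this side in $\Hy^3$ is connected, and remains so after the half-spaces are removed. Join the lifted base point within it to a point $p\in\partial B$ and to $gp\in\partial B''$. These two paths give a loop as in (ii), with holonomy $g$ when suitably oriented.

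We have built a complete connected $\Lambda$-manifold with finitely generated fundamental group, and such a manifold covers $\Lambda\bs\Hy^3$. Take a compact subset containing collars of $\Sigma$ and $\Sigma''$, the loop, and three arcs that connect the four sides without crossing the fibres. Any intermediate finite cover in which this subset embeds has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:three}]
In $\PSL_2(\C)$ we have $\tr\Ad g=(\tr g)^2-1=\tr(g^2)+1$. Suppose that $\Gamma$ has the stated invariants. The squares of its elements lift to elements of norm one in $\mathcal A$, and these have integral trace at every ramified prime. So $S$ contains no such prime. If $S$ is empty, then $\Gamma$ is arithmetic \cite[Th.~8.3.2]{MR}. The conditions are therefore necessary.

Assume now that they hold. Let $\mathcal D_1\subset\mathcal A$ be a maximal order. For $\frakp\in S$, identify its completion with $\Mat_2(\calO_\frakp)$, and let $\varpi_\frakp$ be a uniformizer. Let $\mathcal D_2$ be the order whose completions agree with those of $\mathcal D_1$ outside $S$, and are their conjugates by $\operatorname{diag}(\varpi_\frakp,1)$ at $\frakp\in S$. The two orders generate the same $\calO_{k,S}$-order. Let $\Pi\subset\PSL_2(\C)$ be the image of its group of elements of norm one.

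Fix an integer $N\geq3$ prime to $S$, and let $\Lambda_i$ be the group of elements of norm one in $1+N\mathcal D_i$. It embeds in $\Pi$ as a torsion-free arithmetic lattice, and $\Lambda_1,\Lambda_2$ are commensurable. By strong approximation \cite[\S7.7]{MR}, $\Lambda_i$ is dense in the product over $\frakp\in S$ of the norm one groups of the completions of $\mathcal D_i$. Hence there are cosets of finite-index subgroups in $\Lambda_1$ and $\Lambda_2$ whose elements $\gamma_1$ and $\gamma_2$ are, at each $\frakp\in S$, as close as we like to
\[
\begin{pmatrix}1&1\\0&1\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1&0\\\varpi_\frakp^{-1}&1\end{pmatrix}.
\]
The product of these matrices has trace $2+\varpi_\frakp^{-1}$. We choose the cosets so that $\tr(\gamma_1\gamma_2)$ always has negative valuation at every $\frakp\in S$.

Take a quasi-Fuchsian closed orientable surface group $H\subset\Lambda_1\cap\Lambda_2$. Apply Lemma~\ref{lem:handles} to $\Lambda_1$ and $\Lambda_2$, with these cosets and with opposite sides of the same based surface $\Sigma$. We obtain manifolds $M_1,M_2$ and loops with holonomies $\gamma_1,\gamma_2$. Splice $M_1$ and $M_2$ along $\Sigma$ to get a $\Pi$-manifold $X$. One of the two copies of $\Sigma$ in $X$ joins the two chosen sides; call the other one $\Sigma'$. Then $X\setminus\Sigma'$ is connected, because each $M_i\setminus\Sigma$ is, and its holonomy group contains $\Delta=\la H,\gamma_1,\gamma_2\ra$.

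The group $\Delta$ is non-elementary and hence Zariski-dense over $\C$. It has a non-integral adjoint trace, so it lies in no arithmetic lattice. Since $X$ shares $\Sigma'$ with $M_1$, and $\Lambda_1$ preserves $\mathcal D_1\cap\frakg_k$, Proposition~\ref{prop:count} applies with $M=M_1$.

Finally, let $\Gamma$ be any lattice with $\Delta\subset\Gamma\subset\Pi$. Its invariant trace field is a non-real subfield of $k$ \cite[\S3.3]{MR}. All proper subfields of $k$ are totally real, so it equals $k$. Its invariant quaternion algebra is then contained in $\mathcal A$, hence equal to it. Its trace ring lies in $\calO_{k,S}$ and contains $\tr(\gamma_1\gamma_2)^2$, so it is $\calO_{k,S}$.
\end{proof}

\section{About generalizations}\label{sec:general}
Our results stop short of describing the invariants of all lattices in $\PO(n,1)$ for $n\geq4$, in two ways.

First, for odd $n\geq5$ there are admissible groups which do not come from quadratic forms, and we do not know whether they are ambient groups of nonarithmetic lattices. This does not affect Corollary~\ref{cor:rings}. Their arithmetic manifolds have no totally geodesic hypersurfaces. Section~\ref{sec:three} overcomes the same difficulty in dimension $3$, but we know no substitute in higher dimensions for the two results used there.

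Second, not every lattice is pseudo-arithmetic: Kolpakov \cite{Kolpakov} has recently exhibited lattices in $\PO(4,1)$ whose trace field is not totally real. By Corollary~\ref{cor:rings}, the only rings with totally real fraction field for which we leave open the existence of a nonarithmetic lattice are the rings $\calO_K$, where $K\neq\Q$ is not quadratic over a subfield. Such a lattice could not be pseudo-arithmetic, so no glueing of arithmetic pieces can provide it.

We also do not know whether the manifolds of Theorem~\ref{th:main} can be taken compact when $k=\Q$, or whether the lower bound of Theorem~\ref{th:three} has the right growth type.

\begin{thebibliography}{BGLM02}

\bibitem[Ago06]{Agol06} I.~Agol, \emph{Systoles of hyperbolic 4-manifolds}, arXiv:math/0612290.

\bibitem[Ago13]{Agol13} I.~Agol, \emph{The virtual Haken conjecture} (with an appendix by I.~Agol, D.~Groves and J.~Manning), Doc. Math. 18 (2013), 1045--1087.

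\bibitem[BGLM02]{BGLM} M.~Burger, T.~Gelander, A.~Lubotzky and S.~Mozes, \emph{Counting hyperbolic manifolds}, Geom. Funct. Anal. 12 (2002), 1161--1173.

\bibitem[BT11]{BT} M.~Belolipetsky and S.~Thomson, \emph{Systoles of hyperbolic manifolds}, Algebr. Geom. Topol. 11 (2011), 1455--1469.

\bibitem[EM21]{EM} V.~Emery and O.~Mila, \emph{Hyperbolic manifolds and pseudo-arithmeticity}, Trans. Amer. Math. Soc. Ser. B 8 (2021), 277--295.

\bibitem[GL14]{GL} T.~Gelander and A.~Levit, \emph{Counting commensurability classes of hyperbolic manifolds}, Geom. Funct. Anal. 24 (2014), 1431--1447.

\bibitem[GPS88]{GPS} M.~Gromov and I.~Piatetski-Shapiro, \emph{Non-arithmetic groups in Lobachevsky spaces}, Publ. Math. IH\'ES 66 (1988), 93--103.

\bibitem[KM12]{KM} J.~Kahn and V.~Markovic, \emph{Immersing almost geodesic surfaces in a closed hyperbolic three manifold}, Ann. of Math. 175 (2012), 1127--1190.

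\bibitem[Kol26]{Kolpakov} A.~Kolpakov, \emph{Non-pseudo-arithmetic hyperbolic 4-manifolds}, arXiv:2611.05795.

\bibitem[Mar91]{Margulis} G.~A.~Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem[Mil18]{Mila18} O.~Mila, \emph{Nonarithmetic hyperbolic manifolds and trace rings}, Algebr. Geom. Topol. 18 (2018), 4359--4373; arXiv:1712.06470.

\bibitem[Mil19]{MilaField} O.~Mila, \emph{The trace field of hyperbolic gluings}, arXiv:1911.13157.

\bibitem[Mil21]{Mila21} O.~Mila, \emph{Non-commensurable hyperbolic manifolds with the same trace ring}, Doc. Math. 26 (2021); arXiv:2007.00553.

\bibitem[MR03]{MR} C.~Maclachlan and A.~W.~Reid, \emph{The arithmetic of hyperbolic 3-manifolds}, Graduate Texts in Mathematics 219, Springer, 2003.

\bibitem[MV00]{MV} G.~A.~Margulis and E.~B.~Vinberg, \emph{Some linear groups virtually having a free quotient}, J. Lie Theory 10 (2000), 171--180.

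\bibitem[Neu11]{Neumann} W.~D.~Neumann, \emph{Realizing arithmetic invariants of hyperbolic 3-manifolds}, arXiv:1108.0062.

\bibitem[Qui17]{Quinn} J.~A.~Quinn, \emph{Macfarlane hyperbolic 3-manifolds}, arXiv:1701.06712.

\bibitem[Rag72]{Raghunathan} M.~S.~Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem[Sco78]{Scott} P.~Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. 17 (1978), 555--565.

\bibitem[Tho16]{Thomson} S.~Thomson, \emph{Quasi-arithmeticity of lattices in $\PO(n,1)$}, Geom. Dedicata 180 (2016), 85--94.

\bibitem[Vin71]{Vinberg} E.~B.~Vinberg, \emph{Rings of definition of dense subgroups of semisimple linear groups}, Math. USSR Izv. 5 (1971), 45--55.

\bibitem[Wis21]{Wise} D.~T.~Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Annals of Mathematics Studies 209, Princeton University Press, 2021.

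\bibitem[Zim84]{Zimmer} R.~J.~Zimmer, \emph{Ergodic theory and semisimple groups}, Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
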